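\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\TL{{\mathcal{TL}}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[2-local isometries]{Affinity and surjectivity of 2-local isometries\\
on normed spaces and separable C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Phi$ be a self-mapping of a normed space $X$ that agrees at each pair of points with some surjective isometry.
Mori proved that $\Phi$ is affine if the extreme points of the unit ball span a dense subspace.
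We replace the extreme points by a larger class of vectors, and deduce that $\Phi$ is affine whenever $X$ has the complete continuity property, for instance nontrivial type.
We show that $\Phi$ need not be affine on $L^1[0,1]$, and that it is affine and surjective on every separable C$^*$-algebra, unital or not.
The last two results answer questions of Mori.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a real or complex normed space.
Following Mori \cite{Mo}, we write $\TL(X)$ for the set of mappings $\Phi\colon X\to X$ that can be interpolated at any two points by a surjective isometry of $X$.
Neither $\Phi$ nor the interpolating isometries are assumed to be linear.
For $x\in X$, let $O(x)$ be the orbit of $x$ under the group of real linear surjective isometries of $X$.
By the Mazur--Ulam theorem, $\Phi$ belongs to $\TL(X)$ exactly when
\begin{equation}\label{orbit}
\Phi(a)-\Phi(b)\in O(a-b)\qquad (a,b\in X).
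\end{equation}

Two-point conditions of this kind go back to \v{S}emrl \cite{Se}, who studied them for automorphisms and derivations.
For nonlinear isometries the subject starts with Moln\'ar \cite{Mol}, who showed that the members of $\TL(B(H))$ are surjective when $H$ is a separable Hilbert space.
Hatori and Oi \cite{HO} treated several function spaces.
The case of the complex algebra $C(K)$, with $K$ compact and first countable, was settled by Oi \cite{Oi} and by Mori \cite{Mo}.

The most general result on affinity known to us is \cite[Theorem 2.5]{Mo}: the members of $\TL(X)$ are affine if the extreme points of the closed unit ball have dense real linear span.
This covers the unital C$^*$-algebras.
Mori also found a non-affine example on an ultrapower of $L^1[0,1]$, and raised two questions \cite[Questions 2.6 and 4.7]{Mo}.
Does separability of a Banach space force affinity?
Does separability of a unital C$^*$-algebra force surjectivity?
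A special case of the second question was settled recently by Tian and Xu \cite{TX}, who proved that an endomorphism of a separable C$^*$-algebra is surjective if it agrees at each point with a $^*$-automorphism.

In this paper, we first prove that a failure of affinity produces a Rademacher tree inside a single orbit.
This gives a strict extension of Mori's theorem (Theorem \ref{main}), which applies to every space with the complete continuity property.
Next we answer the first question in the negative, on $L^1[0,1]$ itself (Example \ref{L1}).
It follows that affinity holds on all spaces finitely representable in $X$ if and only if $X$ has nontrivial type.
Finally, we answer the second question in the affirmative, and without assuming a unit: on a separable C$^*$-algebra $A$, the set $\TL(A)$ consists precisely of the surjective isometries (Theorems \ref{aff} and \ref{surj}).
For nonseparable commutative C$^*$-algebras even affinity can fail (Example \ref{c0}).

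\section{Automatic affinity and Rademacher trees}
As in \cite{Mo}, we say that $X$ has property \underline{P} if all members of $\TL(X)$ are affine.

A \emph{tree} in $X$ is a family $(x_{n,k})$, $n\geq0$, $0\leq k<2^n$, such that
\[
x_{n,k}=\tfrac12(x_{n+1,2k}+x_{n+1,2k+1}).
\]
Its \emph{root} is $x_{0,0}$.
Put
\[
d_n:=2^{-n}\sum_{k=0}^{2^n-1}(-1)^kx_{n,k}\qquad(n\geq1).
\]
Following Girardi \cite{G}, we speak of a \emph{Rademacher tree} if $\inf_n\lVert d_n\rVert>0$.
We call a vector $x$ \emph{rigid} if $O(x)$ contains no Rademacher tree with root $x$.

\begin{lemma}[Figiel \cite{F}]\label{figiel}
Let $\Phi\colon X\to X$ be an isometry with $\Phi(0)=0$.
Then $\lVert\sum_i c_i\Phi(p_i)\rVert\geq\lVert\sum_i c_ip_i\rVert$ for all finite families $c_i\in\R$ and $p_i\in X$.
\end{lemma}

We say that $\Phi$ is \emph{affine along} $x$ if it is affine on every line $y+\R x$.
The next lemma is contained in the proof of \cite[Theorem 2.5]{Mo}.

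\begin{lemma}\label{span}
An isometry $\Phi\colon X\to X$ is affine if the vectors along which it is affine have dense real linear span.
\end{lemma}
\begin{proof}
We may assume $\Phi(0)=0$.
If $\Phi$ is affine along $x$, write $\Phi(y+tx)=\Phi(y)+tz_y$.
Since $\lVert\Phi(y+tx)-\Phi(tx)\rVert=\lVert y\rVert$ for all $t\in\R$, we have $z_y=z_0=\Phi(x)$.
Hence $\Phi$ is real linear on the span of these vectors $x$, and by continuity on $X$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a normed space.
Every mapping in $\TL(X)$ is affine along every rigid vector.
In particular, $X$ has property \underline{P} if the real linear span of its rigid vectors is dense.
\end{theorem}
\begin{proof}
Suppose that $\Phi\in\TL(X)$ is not affine along $x$.
By continuity, there are $y\in X$ and $s>0$ such that $\Phi(y+sx/2)$ is not the midpoint of $\Phi(y)$ and $\Phi(y+sx)$.
Take a real linear surjective isometry $T$ with $T(sx)=\Phi(y+sx)-\Phi(y)$, and replace $\Phi$ by $z\mapsto s^{-1}T^{-1}(\Phi(y+sz)-\Phi(y))$.
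Then \eqref{orbit} still holds, and
\[
\Phi(0)=0,\qquad \Phi(x)=x,\qquad \Phi(x/2)\neq x/2.
\]

Define $\gamma$ recursively on the dyadic rationals of $[0,1]$ by $\gamma(0)=0$, $\gamma(1)=x$ and
\[
\gamma\Bigl(\frac{j+t}{2}\Bigr)=\Phi\Bigl(\frac{jx+\gamma(t)}{2}\Bigr)\qquad(j=0,1).
\]
The definition is consistent because $\Phi$ fixes $0$ and $x$.
The vectors
\[
x_{n,k}:=2^n\bigl(\gamma((k+1)2^{-n})-\gamma(k2^{-n})\bigr)
\]
form a tree with root $x$.
Fix $n$ and put $p_{j,k}:=(jx+\gamma(k2^{-n}))/2$.
Then
\[
x_{n+1,\,j2^n+k}=2^{n+1}\bigl(\Phi(p_{j,k+1})-\Phi(p_{j,k})\bigr),\qquad
x_{n,k}=2^{n+1}(p_{j,k+1}-p_{j,k}).
\]
By \eqref{orbit} and induction, the tree lies in $O(x)$.
If $n\geq1$, then $j2^n$ is even, and Lemma \ref{figiel} gives
\[
\lVert d_{n+1}\rVert
=\Bigl\lVert\sum_{j,k}(-1)^k\bigl(\Phi(p_{j,k+1})-\Phi(p_{j,k})\bigr)\Bigr\rVert
\geq\Bigl\lVert\sum_{j,k}(-1)^k(p_{j,k+1}-p_{j,k})\Bigr\rVert=\lVert d_n\rVert.
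\]
Since $d_1=2\Phi(x/2)-x\neq0$, we have a Rademacher tree, and $x$ is not rigid.
The second assertion follows from Lemma \ref{span}.
\end{proof}

\begin{remark}
A tree in the closed unit ball whose root is an extreme point is constant.
So extreme points are rigid, and Theorem \ref{main} contains \cite[Theorem 2.5]{Mo}.
The extension is strict.
For example, the unit ball of real $c_0$ has no extreme points, while each $e_n$ is rigid because its orbit is $\{\pm e_m\mid m\geq1\}$.
\end{remark}

A Banach space $X$ has the \emph{complete continuity property} if every bounded operator $L^1[0,1]\to X$ sends weakly null sequences to norm null sequences.
By \cite{G}, this is equivalent to the absence of bounded Rademacher trees.
We need only the easy implication.

\begin{corollary}\label{ccp}
A Banach space $X$ has property \underline{P} in each of the following cases.
\begin{enumerate}
\item $X$ has the complete continuity property; for instance, $X$ has the Schur property.
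\item $X$ has nontrivial type.
\item $X$ embeds isomorphically into $Z^*$ for a Banach space $Z$ that contains no isomorphic copy of $\ell_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
It suffices to check the known fact that $X$ contains no bounded Rademacher tree.
Suppose that $(x_{n,k})$ is bounded and $\lVert d_n\rVert>\delta>0$ for all $n$.
There is a bounded operator $T\colon L^1[0,1]\to X$ sending the indicator of $[k2^{-n},(k+1)2^{-n}]$ to $2^{-n}x_{n,k}$.
The Rademacher functions $r_n$ are weakly null and $Tr_n=d_n$.
This rules out (1).

In case (2), $X^*$ has some type $p>1$ \cite[Chapter 13]{DJT}.
Take $f_n$ in the unit ball of $X^*$ with $f_n(d_n)>\delta$.
Let $M_N\colon[0,1]\to X$ be the step function with values $x_{N,k}$.
Then $N\delta<\int\langle\sum_{n\leq N}r_nf_n,M_N\rangle=O(N^{1/p})$, which is absurd.

In case (3), we may regard the tree as lying in $Z^*$.
Let $S\colon Z\to L^\infty$ be the restriction of $T^*$, and take a bounded sequence $(z_n)$ in $Z$ with $d_n(z_n)=1$.
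By Rosenthal's $\ell_1$ theorem it has a weakly Cauchy subsequence.
Weakly Cauchy sequences in $L^\infty$ converge in the $L^1$-norm.
Hence $d_n(z_n)=\int r_nSz_n\to0$ along this subsequence, a contradiction.
\end{proof}

Spaces with the Radon--Nikod\'ym property are already covered by \cite{Mo}, since they have the Krein--Milman property.
That argument is not available in Corollary \ref{ccp}: the dual of the James tree space satisfies (3) and fails the Krein--Milman property \cite{LS}.

\section{Non-affine examples}
Our first example answers \cite[Question 2.6]{Mo}.
It modifies the mapping $f\mapsto f_+\oplus f_-$ of \cite[Example 2.4]{Mo} so that supports of differences are preserved, which makes the ultrapower unnecessary.

\begin{example}\label{L1}
The real space $L^1[0,1]$ fails \underline{P}.

Say that $f$ has \emph{full support} if $f\neq0$ almost everywhere.
Let $f\neq0$ have support $E$.
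The measure $\lvert f\rvert\,dt/\lVert f\rVert$ is a nonatomic standard probability measure on $E$.
So division by $f$, followed by an isomorphism of measure spaces, gives a linear isometry of $L^1(E)$ onto $L^1[0,1]$ that sends $f$ to the constant $\lVert f\rVert$.
The space $L^1([0,1]\setminus E)$ is either zero or isometric to $L^1[0,1]$.
Consequently, two functions of the same norm lie in the same orbit if both have full support, or if neither does.

Now put
\[
\Phi(f)(t):=
\begin{cases}
f(2t)+\frac12\lvert f(2t)\rvert,&0\leq t<\frac12,\\
f(2t-1)-\frac12\lvert f(2t-1)\rvert,&\frac12\leq t\leq1.
\end{cases}
\]
Given $f$ and $g$, write $\lvert f\rvert-\lvert g\rvert=m(f-g)$ with $\lvert m\rvert\leq1$.
On the two halves of $[0,1]$, the function $\Phi(f)-\Phi(g)$ is a rescaled copy of $(1+m/2)(f-g)$ and of $(1-m/2)(f-g)$.
It therefore has the same norm as $f-g$, and it has full support exactly when $f-g$ does.
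Thus $\Phi\in\TL(L^1[0,1])$.
Since $\Phi(1)+\Phi(-1)\neq2\Phi(0)$, this mapping is not affine.

The complex space $L^1[0,1]$ fails \underline{P} as well.
Indeed, the formula $(Rf)(s,t)=\frac{\pi}{2}\Re(e^{2\pi it}f(s))$ defines a real linear isometry of it into the real space $L^1([0,1]^2)\cong L^1[0,1]$, and $Rf$ has full support exactly when $f$ does.
So we may use $\Phi\circ R$.
\end{example}

Hence parts (2) and (3) of Corollary \ref{ccp} are optimal in the following sense.

\begin{corollary}
Let $X$ be a real Banach space.
\begin{enumerate}
\item All Banach spaces finitely representable in $X$ have \underline{P} if and only if $X$ has nontrivial type.
\item All Banach spaces that embed isomorphically into $X^*$ have \underline{P} if and only if $X$ contains no isomorphic copy of $\ell_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Sufficiency follows from Corollary \ref{ccp}, as type passes to finitely representable spaces.
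If $X$ has trivial type, then $\ell_1$, and hence $L^1[0,1]$, is finitely representable in $X$ \cite[Chapter 13]{DJT}.
If $X$ contains $\ell_1$, then $X^*$ contains $L^1[0,1]$ isomorphically \cite{H}.
Now apply Example \ref{L1}.
\end{proof}

The absence of $\ell_1$ from the space itself does not suffice.

\begin{example}\label{c0}
Let $\Gamma$ be an uncountable set, let $I=\Gamma\times[0,1]$, and let $u\colon I\to[0,1]$ be the second coordinate.
For a nonzero closed subspace $V$ of $\{F\in C[0,1]\mid F(0)=0\}$, put
\[
X_V:=\{F\circ u+y\mid F\in V,\ y\in c_0(I)\}\subset\ell_\infty(I).
\]
An element $x\in X_V$ determines its function $F=F_x$, and $\lVert F_x\rVert\leq\lVert x\rVert$.
So $X_V$ is closed.
Fix $i_0\in I$ and a bijection $\tau\colon I\setminus\{i_0\}\to I$ that preserves $u$.
Define $\Phi\colon X_V\to X_V$ by
\[
\Phi(x)(i_0):=\lVert F_x\rVert,\qquad \Phi(x)(i):=x(\tau(i))\quad(i\neq i_0).
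\]
This mapping is not affine.
We verify \eqref{orbit}.

Let $z=a-b$ and $c=\lVert F_a\rVert-\lVert F_b\rVert$.
Since $F_z(0)=0$ and $\lvert c\rvert\leq\lVert F_z\rVert$, there is $t$ with $\lvert F_z(t)\rvert=\lvert c\rvert$.
Choose a countable set $N\subset I$ outside which $z=F_z\circ u$, and choose $j_0\notin N$ with $u(j_0)=t$.
The fibers of $u$ are uncountable.
Hence there is a permutation $\rho$ of $I$ that agrees with $\tau$ on $\tau^{-1}(N)$, sends $i_0$ to $j_0$, and preserves $u$ at every point other than $i_0$.
Then $x\mapsto x\circ\rho$ is a linear isometry of $X_V$ onto itself.
Followed by multiplication of the coordinate $i_0$ by a suitable unimodular scalar, it sends $z$ to $\Phi(a)-\Phi(b)$.

Thus $X_V$ fails \underline{P}.
If $\dim V=1$, then $X_V$ is isomorphic to $c_0(I)$, so it is an Asplund space.
If $V$ consists of all complex continuous functions vanishing at $0$, then $X_V$ is a commutative C$^*$-algebra.
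\end{example}

We have not been able to decide whether such an example can be separable.

\begin{question}
Does every Banach space with separable dual have property \underline{P}?
\end{question}

\section{$\TL$ of separable C$^*$-algebras: affinity}
From now on, $A$ is a nonzero separable C$^*$-algebra, possibly without a unit.
We refer to \cite{P} for general facts on C$^*$-algebras and to \cite{Ke} for Baire category.

Let $\Theta$ be the real Banach space of odd continuous functions $[-1,1]\to\R$.
For a contraction $y\in A$ and $\theta\in\Theta$, define $\tilde y\in M_2(A)$ and $\theta[y]\in A$ by
\[
\tilde y:=\begin{pmatrix}0&y\\y^*&0\end{pmatrix},\qquad \widetilde{\theta[y]}=\theta(\tilde y).
\]
If $y$ is positive, then $\theta[y]=\theta(y)$.
If $\theta(t)=t^3$, then $\theta[y]=yy^*y$.

\begin{lemma}[cf.\ {\cite[Corollary 3.3]{D}}]\label{dang}
Let $T$ be a real linear surjective isometry of $A$.
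\begin{enumerate}
\item $T(yx^*y)=T(y)T(x)^*T(y)$ for $x,y\in A$. Hence $T(\theta[y])=\theta[T(y)]$ for $\theta\in\Theta$ and $\lVert y\rVert\leq1$.
\item There are a unitary multiplier $u$ and a Jordan $^*$-automorphism $g$ of $A$ such that $T(x)=ug(x)$ for $x\in A_{sa}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Dang's theorem gives $T^{**}(x)=u(g(x)p+g(x)^*(1-p))$ for a unitary $u$, a central projection $p$ and a Jordan $^*$-automorphism $g$ of $A^{**}$.
This implies (1), since odd polynomials are dense in $\Theta$.
If $h\in A$ is strictly positive, then $\lvert T(h)\rvert=g(h)$ and $\lvert T(h)^*\rvert=ug(h)u^*$ have support $1$, so they are strictly positive in $A$.
Both $u\lvert T(h)\rvert$ and $u^*\lvert T(h)^*\rvert$ lie in $A$.
Hence $uA\subset A$ and $u^*A\subset A$, and $u$ is a multiplier.
Thus $u^*T$ is a $^*$-preserving bijection of $A$, and $g(A_{sa})=A_{sa}$.
\end{proof}

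\begin{proposition}\label{calc}
Let $\Phi\in\TL(A)$, $x_0\in A$ and $\theta\in\Theta$.
For every positive contraction $z\in A$ we have
\begin{equation}\label{key}
\Phi(x_0+\theta(z))-\Phi(x_0)=\theta[\Phi(x_0+z)-\Phi(x_0)].
\end{equation}
\end{proposition}
\begin{proof}
Fix a strictly positive contraction $h$ and $\varepsilon>0$.
By continuity, it suffices to prove \eqref{key} for one positive contraction $z$ with $\lVert z-h\rVert\leq\varepsilon$.

\emph{Step 1: the choice of $z$.}
Let $S$ be the unit sphere of the dual of the real Banach space $A$.
With the weak$^*$ topology, $S$ is a $G_\delta$ subset of the dual ball, hence a Polish space.
Each $f\in S$ can be written as
\begin{equation}\label{rep}
f=\Re\langle\pi(\cdot)\xi,\eta\rangle,
\end{equation}
where $\pi$ is a nondegenerate representation on a separable Hilbert space and $\xi,\eta$ are unit vectors.
Take a dense sequence $(f_j)$ in $S$, with corresponding triples $(\pi_j,\xi_j,\eta_j)$.
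Let $\mu$ be a finite measure on $(0,1]$ with respect to which the spectral measures of $\pi_j(h)$ at $\xi_j$ and $\eta_j$ are all absolutely continuous.

Choose $1=t_0>t_1>\cdots$, tending to $0$, with gaps less than $\varepsilon$.
Each interval $(t_{i+1},t_i)$ contains uncountably many disjoint Cantor sets, so it contains one, say $C_i$, with $\mu(C_i)=0$.
The set $U:=(0,1]\setminus\bigcup_iC_i$ is open in $[0,1]$ and has full $\mu$-measure.
Gluing Cantor functions, we obtain a nondecreasing $\kappa\in\Theta$ that fixes every $t_i$ and is locally constant on $U$.
Put $z:=\kappa(h)$.
The set $\Lambda:=\kappa(U\cup-U)$ is countable and does not contain $0$.

\emph{Step 2: generic functionals.}
Take $\chi_n\in\Theta$ whose restrictions to $[0,1]$ are nonnegative and increase to the indicator of $U$.
Let $R$ be the set of pairs $(f,y)$, with $f\in S$ and $y\in A$ a contraction, such that
\[
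\sup_n\ \sup_{\lVert x\rVert\leq1}f(\chi_n[y]\,x^*\,\chi_n[y])=1.
\]
The left side is lower semicontinuous and at most $1$, so $R$ is a $G_\delta$ set.
By the choice of $U$, it contains every $(f_j,h)$.
If $T$ is a real linear surjective isometry, Lemma \ref{dang} shows that $(f,T(h))\in R$ if and only if $(f\circ T,h)\in R$.
Hence $\{f\mid(f,y)\in R\}$ is residual in $S$ for every $y\in O(h)$.

Put $F(\alpha):=\Phi(x_0+\alpha(z))$ for $\alpha\in\Theta$.
Let $\Omega$ be the set of $(f,\alpha,\beta)\in S\times\Theta^2$ for which there is $y$ with
\[
(f,y)\in R,\qquad F(\beta)-F(\alpha)=((\beta-\alpha)\circ\kappa)[y].
\]
This set is analytic, so it has the Baire property.
By \eqref{orbit} and Lemma \ref{dang}, for each $(\alpha,\beta)$ the second condition holds with some $y\in O(h)$.
Thus all sections of $\Omega$ in $S$ are residual.
By the Kuratowski--Ulam theorem, for a dense set of $f\in S$ the section $\Omega_f\subset\Theta^2$ is residual.

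Fix such an $f$ and write it as in \eqref{rep}.
Denote the amplification of $\pi$ to $M_2(A)$ again by $\pi$, and put
\[
\zeta:=(0,\xi),\qquad W(\alpha):=\pi(\widetilde{F(\alpha)}).
\]
The mapping $W$ is $1$-Lipschitz and takes self-adjoint values.
Let $(\alpha,\beta)\in\Omega_f$, with witness $y$, and let $Y=\pi(\tilde y)$.
For $\lVert x\rVert\leq1$ we have
\[
f(\chi_n[y]x^*\chi_n[y])\leq\lVert\pi(\chi_n[y])\xi\rVert=\lVert\chi_n(Y)\zeta\rVert.
\]
So the spectral measure of $Y$ at $\zeta$ is concentrated on $U\cup-U$, and that of $\kappa(Y)$ is concentrated on $\Lambda$.
Moreover, $W(\beta)-W(\alpha)=(\beta-\alpha)(\kappa(Y))$.

For arbitrary $\alpha,\beta\in\Theta$ and $\lambda\in\Lambda$, let $\zeta_\lambda(\alpha,\beta)$ be the orthogonal projection of $\zeta$ onto the kernel of
\[
Z:=W(\beta)-W(\alpha)-(\beta-\alpha)(\lambda)1.
\]
It is the limit of the vectors $e^{-nZ^2}\zeta$, which depend continuously on $(\alpha,\beta)$.
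Hence $\zeta_\lambda$ is continuous at each point of a residual subset of $\Theta^2$.
Let $D$ be the set of $(\alpha,\beta)\in\Omega_f$ at which all the $\zeta_\lambda$ are continuous and for which $\beta-\alpha$ is injective on $\Lambda$.
Then $D$ is residual, and by the preceding paragraph
\begin{equation}\label{sum}
\zeta=\sum_{\lambda\in\Lambda}\zeta_\lambda(\alpha,\beta)\qquad((\alpha,\beta)\in D).
\end{equation}

\emph{Step 3: the eigenvectors do not move.}
Fix $\beta$ such that $D^\beta:=\{\alpha\mid(\alpha,\beta)\in D\}$ is residual.
Let $\alpha,\alpha'\in D^\beta$ and let $\lambda\neq\lambda'$ be in $\Lambda$.
We claim that $v:=\zeta_\lambda(\alpha,\beta)$ and $v':=\zeta_{\lambda'}(\alpha',\beta)$ are orthogonal.
The argument is a form of the Feynman--Hellmann identity.

As $0\notin\Lambda$, there is $e\in\Theta$ with $\lVert e\rVert=e(\lambda)=1$ and $e(\lambda')=-1$.
For $t>0$ put
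\[
\Delta_t:=t^{-1}(W(\beta+te)-W(\beta)),\qquad v_t:=\zeta_\lambda(\alpha,\beta+te).
\]
Comparing the eigenvalue equations of $v_t$ and $v$, we get $\langle\Delta_tv_t,v\rangle=\langle v_t,v\rangle$.
Here $\Delta_t$ is a self-adjoint contraction, and $v_t\to v$ as $t\to0$.
Hence $\langle\Delta_tv,v\rangle\to\lVert v\rVert^2$, which forces $\Delta_tv\to v$.
In the same way $\Delta_tv'\to-v'$.
Thus $\langle v,v'\rangle=-\langle v,v'\rangle$, as claimed.

The differences $\zeta_\lambda(\alpha,\beta)-\zeta_\lambda(\alpha',\beta)$, $\lambda\in\Lambda$, are therefore mutually orthogonal.
By \eqref{sum} their sum is zero, so each of them vanishes.
We obtain orthogonal vectors $\zeta_\lambda$ with sum $\zeta$ such that
\[
(W(\beta)-W(\alpha))\zeta_\lambda=(\beta-\alpha)(\lambda)\zeta_\lambda
\]
for all $\alpha\in D^\beta$, and by continuity for all $\alpha\in\Theta$.
Consequently $(W(\theta)-W(0))\zeta_\lambda=\theta(\lambda)\zeta_\lambda$ for every $\theta\in\Theta$, and
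\[
(W(\theta)-W(0))\zeta=\theta\bigl(W(\mathrm{id})-W(0)\bigr)\zeta.
\]
This shows that $f$ takes the same value on the two sides of \eqref{key}.
Since $f$ ranges over a dense subset of $S$, the proof is complete.
\end{proof}

\begin{theorem}\label{aff}
Every separable C$^*$-algebra has property \underline{P}.
\end{theorem}
\begin{proof}
Let $\Phi\in\TL(A)$.
Taking linear functions $\theta$ in \eqref{key}, we see that $\Phi$ is affine along every $z\in A_+$.
The same applies to $x\mapsto\Phi(ix)$, so $\Phi$ is also affine along $iz$.
Now use Lemma \ref{span}.
\end{proof}

\section{$\TL$ of separable C$^*$-algebras: surjectivity}
Let $\omega$ be a pure state of $A$ with GNS triple $(\pi,H,\xi_0)$.
We say that $k\in A_+$ \emph{exposes} $\omega$ if $\omega$ is the only state that vanishes at $k$.
Such elements exist.
Indeed, $\ker\omega=N+N^*$ for $N=\{x\mid\omega(x^*x)=0\}$, so any strictly positive element of $N\cap N^*$ will do.

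Peak elements play a similar role in \cite{MZ}.
They are combined with Kadison transitivity and simple eigenbases in \cite{TX}.
The arguments of \cite{TX} for local $^*$-automorphisms use an element $h+ib$ with trivial stabilizer.
Here we can use only positive elements, which determine an automorphism at best up to diagonal phases.
The following lemma deals with these phases.

\begin{lemma}\label{diag}
For every $b\in B(H)$ there is an element $k$ exposing $\omega$ with the following properties.
\begin{enumerate}
\item $\pi(k)$ has an orthonormal basis of eigenvectors with distinct eigenvalues.
\item If $UbU^{-1}\in\pi(A)$ for some unitary or antiunitary $U$ commuting with $\pi(k)$, then $b\in\pi(A)+K(H)+\C1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $k_*$ exposing $\omega$.
Call a pair $(k,E)$ \emph{admissible} if $k$ exposes $\omega$ and $E\ni\xi_0$ is a finite dimensional $\pi(k)$-invariant subspace on which $\pi(k)$ has simple spectrum.
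The pair $(k_*,\C\xi_0)$ is admissible.
We first prove an extension principle.

\emph{Let $(k,E)$ be admissible, and let $F\perp E$ be finite dimensional.
Let $R$ be a positive operator on $F$ with a given orthonormal eigenbasis, and suppose $\lVert\pi(k)|_F-R\rVert<\delta$.
Then there is an admissible pair $(k',E\oplus F)$ such that $\lVert k'-k\rVert<5\delta$, $\pi(k')=\pi(k)$ on $E$, and the given basis consists of eigenvectors of $\pi(k')$.}

Perturbing the eigenvalues of $R$, we may assume that they differ from each other and from those of $\pi(k)|_E$.
The operator equal to $0$ on $E$ and to $R-\pi(k)$ on $F$ is symmetric, and extends to a self-adjoint operator on $H$ of norm less than $2\delta$.
By Kadison's transitivity theorem, it agrees on $E\oplus F$ with $\pi(y)$ for some $y\in A_{sa}$ with $\lVert y\rVert<2\delta$.
The element $k'':=(k+y)_+$ satisfies $\lVert k''-k\rVert<4\delta$ and acts as required on $E\oplus F$.
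Let $v$ be a real continuous function of $k''$, where the function is $0$ at $0$ and $1$ at the nonzero eigenvalues of $\pi(k'')|_{E\oplus F}$.
For small $t>0$ put
\[
k':=k''+t(1-v)k_*(1-v).
\]
The added term vanishes on $E\oplus F$.
A state that vanishes at $k'$ vanishes at $k''$, hence at $v^2$, and hence at $k_*$.
So $k'$ exposes $\omega$, and the principle is proved.

We use it in two ways, each time with $\delta$ as small as we please.

(a) \emph{We can enlarge $E$ to contain a given vector $\zeta$.}
We may assume $\zeta\perp E$.
Take spectral projections $p_j$ of $\pi(k)$, with sum $1$, and $t_j\geq0$ such that $\lVert\pi(k)-\sum t_jp_j\rVert<\delta$.
Use the normalized nonzero vectors $p_j\zeta$ as a basis of $F$.

(b) \emph{Suppose that $d:=\operatorname{dist}(b,\pi(A)+K(H)+\C1)>0$, and let $a\in A$.
We can enlarge $E$ to contain finitely many vectors $\xi_i,\eta_j$, each zero or an eigenvector of the new $\pi(k)$, such that $\sum\xi_i$ and $\sum\eta_j$ are unit vectors and}
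\begin{equation}\label{test}
\sum_{i,j}\lvert\langle\pi(a)\xi_i,\eta_j\rangle\rvert<\frac d4,\qquad
\Bigl\lvert\Bigl\langle b\sum_i\xi_i,\sum_j\eta_j\Bigr\rangle\Bigr\rvert>\frac{3d}4.
\end{equation}
Let $D$ be the C$^*$-algebra generated by $\pi(A)$, $K(H)$, $1$ and $b$.
By the Hahn--Banach theorem, there is a functional $\langle\sigma(\cdot)\xi,\eta\rangle$ on $D$ that vanishes on $\pi(A)+\C1$ and equals $d$ at $b$.
Here $\sigma$ is a unital representation on a separable Hilbert space $H_\sigma$ that annihilates $K(H)$, and $\xi,\eta$ are unit vectors.
Take spectral projections $q_j$ of $\sigma(\pi(k))$, with sum $1$, and $t_j\geq0$ such that $\lVert\sigma(\pi(k))-\sum t_jq_j\rVert<\delta$.
The $q_j$ lie in the weak closure of $\sigma(\pi(A)+\C1)$, so
\[
\langle\sigma(x)q_i\xi,q_j\eta\rangle=0\qquad(x\in\pi(A)+\C1).
\]
In particular, all the vectors $q_i\xi$ and $q_j\eta$ are mutually orthogonal.

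By Voiculescu's theorem \cite[Section II.5]{Da}, there are isometries $S_m\colon H_\sigma\to H$ with $\lVert S_m\sigma(x)-xS_m\rVert\to0$ for all $x\in D$.
The projection $P_E$ onto $E$ is compact, so $\lVert P_ES_m\rVert\to0$.
Replacing $S_m$ by the isometric part of $(1-P_E)S_m$, we may assume that its range is orthogonal to $E$.
For large $m$, the vectors $\xi_i:=S_mq_i\xi$ and $\eta_j:=S_mq_j\eta$ satisfy \eqref{test}.
The extension principle applies to their span, with $R\xi_j=t_j\xi_j$ and $R\eta_j=t_j\eta_j$.
This proves (b).

Now construct admissible pairs $(k_n,E_n)$ by applying (a) to the terms of a dense sequence in $H$ and, if $d>0$, applying (b) in alternation to the terms of a dense sequence $(a_m)$ in $A$.
Let $Q_n$ be the weak$^*$ compact set of positive functionals $\phi$ with $\lVert\phi\rVert\leq1$ and $\phi(k_*)\geq1/n$.
As $k_n$ exposes $\omega$, the values $\phi(k_n)$ are bounded away from $0$ on $Q_n$.
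By making the successive perturbations small enough, we ensure that $k_n$ converges to an element $k$ with $\phi(k)>0$ for all $\phi\in\bigcup_nQ_n$.
Then $k$ exposes $\omega$.
Since $\pi(k)=\pi(k_n)$ on $E_n$ and $\bigcup_nE_n$ is dense, (1) holds.

Finally, suppose that $d>0$ and $UbU^{-1}=\pi(a)$, with $U$ as in (2).
Choose $m$ with $\lVert a-a_m\rVert<d/2$, and take the vectors $\xi_i,\eta_j$ made for $a_m$.
By (1), $U$ multiplies each of them by a unimodular scalar.
Hence
\[
\Bigl\lvert\Bigl\langle b\sum\xi_i,\sum\eta_j\Bigr\rangle\Bigr\rvert
=\Bigl\lvert\Bigl\langle\pi(a)\sum U\xi_i,\sum U\eta_j\Bigr\rangle\Bigr\rvert<\frac d2+\frac d4,
\]
contrary to \eqref{test}.
Since $\pi(A)+K(H)+\C1$ is closed, (2) follows.
\end{proof}

\begin{proposition}\label{jordan}
Let $J$ be a Jordan $^*$-endomorphism of $A$.
Suppose that for each $k\in A_+$ there is a Jordan $^*$-automorphism $g$ of $A$ with $g(k)=J(k)$.
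Then $J$ is surjective.
\end{proposition}
\begin{proof}
We call such a $g$ a \emph{witness} for $k$.
The hypothesis shows that $J$ is isometric on $A_{sa}$, so it has closed range.

\emph{Step 1: reduction to primitive quotients.}
All ideals are closed and two-sided.
For an ideal $L$, let $z_L\in A^{**}$ be its central support projection.
Jordan $^*$-automorphisms permute the ideals.
As $A$ is separable, the primitive ideals are the prime ones, so these are permuted too.
Let $g$ be a witness for a strictly positive element of $L$, and put $L':=g(L)$.
Taking support projections, we obtain
\[
J^{**}(z_L)=z_{L'}.
\]
Thus $L'$ depends only on $L$, we have $J(L)\subset L'$ and $J^{**}(1)=1$, and $L'$ is primitive whenever $L$ is.

Suppose $J(A)\neq A$.
As in de Branges' proof of the Stone--Weierstrass theorem \cite{dB}, take an extreme point $f$ of the unit ball of $J(A)^\perp$.
Since $z_{L'}J(x)=J^{**}(z_Lx)$, both $z_{L'}f$ and $(1-z_{L'})f$ belong to $J(A)^\perp$.
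Their norms add up to $1$, so $z_{L'}f$ is $0$ or $f$.
By normality of $J^{**}$, there is a largest ideal $I$ with $z_{I'}f=0$, and $I\neq A$.
If $L_1,L_2\not\subset I$, then $z_{(L_1\cap L_2)'}f=z_{L_1'}z_{L_2'}f=f$.
So $I$ is prime, hence primitive, and $f$ vanishes on $J(A)+I'$.
It therefore suffices to prove that
\begin{equation}\label{goal}
J(A)+I'=A\qquad\text{for every primitive ideal }I.
\end{equation}

\emph{Step 2: identification of $I'$.}
Take a pure state $\omega$ whose GNS triple $(\pi,H,\xi_0)$ satisfies $\ker\pi=I$.
Let $k$ expose $\omega$ and let $g$ be a witness for $k$.
Then $\hat\omega:=\omega\circ g^{-1}$ is the only state vanishing at $J(k)$.
It follows that $\hat\omega$ is the unique state with $\hat\omega\circ J=\omega$, so it does not depend on $k$ or $g$.
Neither does $g(I)$, which is the largest ideal annihilated by $\hat\omega$.
Since $\hat\omega(z_{I'})=\omega(z_I)=0$, we have $I'\subset g(I)$.

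We claim that $I'=g(I)$.
Let $e$ be strictly positive in $I$.
If $\dim H=1$, then $e$ exposes $\omega$ and the claim is clear.
Otherwise, choose $k_*$ exposing $\omega$ with $\lVert\pi(k_*)\rVert=2$, and use
\[
k:=\min(k_*,1)+cec,\qquad c:=(k_*-1)_+.
\]
This element exposes $\omega$, and $\lVert k+I\rVert=1$.
The primitive ideal $L:=g^{-1}(I')$ is contained in $I$, and
\[
\lVert k+L\rVert=\lVert J(k)+I'\rVert\leq\lVert k+I\rVert=1.
\]
Suppose $L\neq I$, and let $\rho$ be an irreducible representation with kernel $L$.
Then $\rho(e)$ is injective and $\rho(c)\neq0$.
Since $\min(k_*,1)c=c$, every nonzero $v$ in the range of $\rho(c)$ satisfies $\langle\rho(k)v,v\rangle>\lVert v\rVert^2$.
This is a contradiction, and the claim follows.

Replace $J$ by $g^{-1}\circ J$.
Now $\omega\circ J=\omega$, every witness for an element exposing $\omega$ preserves $\omega$, and \eqref{goal} reads $\pi(J(A))=\pi(A)$.

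\emph{Step 3: spatial implementation.}
By St{\o}rmer's theorem \cite[Theorem 3.3]{St}, $\pi\circ J$ is the direct sum of a $^*$-homomorphism and a $^*$-antihomomorphism.
Let $\zeta$ be a nonzero component of $\xi_0$ in this decomposition, normalized to have norm $1$.
The state $\langle\pi(J(\cdot))\zeta,\zeta\rangle$ is dominated by a multiple of $\omega$, so it equals $\omega$.
Define $V\pi(x)\xi_0$ to be $\pi(J(x))\zeta$ in the multiplicative case, and $\pi(J(x^*))\zeta$ in the other case.
Then $V$ is a linear or conjugate linear isometry of $H$ into itself, and
\[
V\pi(x)=\pi(J(x))V\qquad(x\in A_{sa}).
\]

Let $k$ be an element given by Lemma \ref{diag}, for any $b$, and let $g$ be a witness for $k$.
The same construction gives an isometry $W$ with $W\pi(x)=\pi(g(x))W$ for $x\in A_{sa}$.
It is surjective because $\pi$ is irreducible.
The isometry $U:=W^{-1}V$ commutes with $\pi(k)$, so it is surjective by Lemma \ref{diag}(1).
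Hence $V$ is surjective, and the C$^*$-algebra $B:=V^{-1}\pi(A)V$ contains $\pi(A)$.
We have to show that $B=\pi(A)$.

Let $a\in A_{sa}$, and apply the preceding paragraph with $b:=V^{-1}\pi(a)V$.
Then
\[
UbU^{-1}=W^{-1}\pi(a)W=\pi(g^{-1}(a)).
\]
By Lemma \ref{diag}(2), $b=x+y+\lambda1$ with $x\in\pi(A)$, $y$ compact and $\lambda\in\C$.
If $\pi(A)\supset K(H)$, we absorb $y$ into $x$.
Otherwise, by irreducibility, $\pi(A)+\C1$ contains no nonzero compact operator.
The same is then true of $B+\C1$, so $y=0$.
Likewise, if $1\in\pi(A)$, we absorb $\lambda1$ into $x$.
Otherwise $1\notin B$, so $\lambda=0$.
Thus $b\in\pi(A)$.
\end{proof}

\begin{theorem}\label{surj}
Let $A$ be a separable C$^*$-algebra, unital or not.
Then every mapping in $\TL(A)$ is a surjective affine isometry.
\end{theorem}
\begin{proof}
Let $\Phi\in\TL(A)$.
By Theorem \ref{aff}, we may assume that $\Phi$ is real linear.
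Fix a strictly positive contraction $h$.
Composing $\Phi$ with a real linear surjective isometry, we may also assume $\Phi(h)=h$.
By \eqref{key}, $\Phi$ fixes the approximate unit $e_n:=h^{1/n}$, and
\[
\Phi(z^3)=\Phi(z)\Phi(z)^*\Phi(z)\qquad(z\in A_+).
\]
Let $a\in A_+$ and $w=\Phi(a)$.
Substitute $z=e_n+ta$ with $t>0$, compare the coefficients of $t$ and $t^2$, and let $n\to\infty$.
We get
\[
3w=2w+w^*,\qquad 3\Phi(a^2)=ww^*+w^2+w^*w.
\]
Hence $w=w^*$ and $\Phi(a^2)=w^2$.
By polarization, $\Phi|_{A_{sa}}$ extends to a Jordan $^*$-endomorphism $J$ of $A$.
For $k\in A_+$, Lemma \ref{dang} gives $J(k)=ug(k)$ with $u$ a unitary multiplier and $g$ a Jordan $^*$-automorphism.
Both $J(k)$ and $g(k)$ are positive, so they are equal.
By Proposition \ref{jordan}, $\Phi(A_{sa})=A_{sa}$.

Undoing the normalization and using Lemma \ref{dang}, we have shown that every real linear $\Psi\in\TL(A)$ maps $A_{sa}$ onto $uA_{sa}$ for some unitary multiplier $u$.
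We apply this to $\Psi(x):=-i\Phi(ix)$.
As in the proof of \cite[Proposition 4.8]{Mo}, for $a\in A_{sa}$, $t\in\R$ and a state $\phi$ we have
\[
1+t\Re\phi(\Phi(ia))\leq\limsup_n\lVert e_n+ita\rVert\leq(1+t^2\lVert a\rVert^2)^{1/2}.
\]
So $\Re\phi(\Phi(ia))=0$, and $uA_{sa}=\Psi(A_{sa})\subset A_{sa}$.
This implies $u=u^*$, whence $A_{sa}=u(uA_{sa})\subset uA_{sa}$.
Therefore $\Phi(iA_{sa})=iA_{sa}$, and $\Phi$ is surjective.
\end{proof}

\begin{remark}
Theorem \ref{surj} answers \cite[Question 4.7]{Mo}.
It also contains \cite[Theorem D]{TX}, because a linear mapping that agrees at each point with a $^*$-automorphism satisfies \eqref{orbit}.
Separability cannot be dropped from either conclusion: see Example \ref{c0} for affinity and \cite[Example 3.2]{Mo} for surjectivity.
\end{remark}

\end{document}
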